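\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Htild}{\tilde{H}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\hX}{{\mathbf h}_X}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\arm}{{\mathrm{arm}}}
\newcommand{\leg}{{\mathrm{leg}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\GL}{GL}

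\title[A variance formula for $m,n$-Macdonald polynomials]{A variance
formula for $m,n$-Macdonald polynomials and the failure of Schur
positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the second order expansion at $q=t=1$ of the
$1,n$-Macdonald polynomials of Blasiak, Haiman, Morse, Pun and
Seelinger, and deduce that their Schur positivity conjecture is false
for every $n\geq 2$.  The staircase $(36,35,\ldots,1)$ is a
counterexample for all these $n$ at once.  More generally, we prove that
the $m,n$-Macdonald polynomial $\Htild^{m,n}_\mu$ is Schur positive for
all $\mu$ if and only if $n=1$.  For $n\geq 2$, positivity fails for
almost all partitions under Plancherel measure, and for $m,n\geq 3$ it
fails for all large rectangles.
\end{abstract}

\maketitle

\section{Introduction} \setcounter{subsection}{1}

By a theorem of Haiman \cite{Haiman01}, the Schur coefficients of the
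modified Macdonald polynomials $\Htild_\mu(X;q,t)$ lie in $\NN[q,t]$.
Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} found a raising
operator formula for $\Htild_\mu$, and extended it to a family
$\Htild^{m,n}_\mu$ indexed by coprime positive integers $m,n$.  For
$n=1$ these are monomial multiples of $\Htild_\mu$.  On the basis of
computations they conjectured that $\Htild^{1,n}_\mu$ is Schur positive
for all $n$ and $\mu$, or equivalently that their Macdonald series
$\mathbf{H}_\mu$ is a positive sum of irreducible characters
\cite[Conjectures 3.4.1 and 5.2.2]{BHMPS}.

In this paper we disprove the conjecture, and determine all pairs
$(m,n)$ for which Macdonald positivity holds.  Let
$\delta_k=(k,k-1,\ldots,1)$.

\begin{thm}\label{t:main}
Let $m,n$ be coprime positive integers.  Then $\Htild^{m,n}_\mu$ is
Schur positive for every partition $\mu$ if and only if $n=1$.  More
precisely, the following hold for $n\geq 2$.
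\begin{enumerate}
\item[(i)] $\Htild^{1,n}_{\delta_k}$ is not Schur positive for any
$k\geq 36$, even after setting $t=q$.
\item[(ii)] $\Htild^{m,n}_{\delta_k}$ is not Schur positive for any
sufficiently large $k$.  If $\mu$ is a Plancherel random partition of
$l$, the probability that $\Htild^{m,n}_\mu$ is Schur positive tends to
$0$ as $l\to\infty$.
\item[(iii)] Suppose that $m,n\geq 3$, or that $m=1$ and $n\geq 17$.
Then $\Htild^{m,n}_\mu$ is not Schur positive for any rectangle $\mu$
whose sides are both sufficiently long.
\end{enumerate}
\end{thm}

A nonzero polynomial in $\NN[q]$ defines a probability distribution on
its exponents, and the variance of this distribution cannot be negative.
We use the raising operator formula to compute such variances exactly.
For instance, if we set $t=q$ in $\omega\Htild^{1,n}_{\delta_k}$ and
evaluate at $X=(1,1)$, the resulting polynomial in $q$ has variance
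\begin{equation}\label{e:preview}
\frac{(N^2-1)(k^3-k)}{4320\,N^2}\,\bigl(58N^2+8-3(N^2-4)\,k\bigr),
\qquad N=n+1.
\end{equation}
The coefficient of $k^4$ vanishes for $n=1$ and is negative for every
$n\geq 2$.

Part (iii) has a consequence for knot invariants.  Through the
description of Cherednik's superpolynomials in \cite{GorsNegu15}, it
gives counterexamples to his positivity conjecture for torus knots
colored by rectangles \cite{Cherednik13}; see Remark~\ref{r:knots}.

Negative coefficients had been seen before when $m,n\geq 2$.  They are
reported to be typical in \cite[Remark 5.2.3]{BHMPS}, and Cherednik
\cite[\S3.4]{Cherednik13} found them for the trefoil colored by $(2,1)$.
We know of no earlier example with $m=1$ or with $\mu$ a rectangle.
Expansions of colored knot polynomials around $q=t=1$ were studied under
the name of genus expansions in \cite{MMS13,MMSS14}, and Do{\l}\k{e}ga
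\cite{Dolega17} studied cumulants of Macdonald polynomials around $q=1$.
Our treatment of $m>1$ uses a lattice path argument of Bizley
\cite{Bizley54}, a symmetric function form of which appears in
\cite{AvalBerg}.

\section{Background}

\subsection{Partitions and symmetric functions}

Throughout, $\mu$ is a partition of $l$.  Its diagram is drawn in French
style and consists of the boxes $(x,y)\in\NN^2$ with $x<\mu_{y+1}$, so
coordinates start at $0$.  For a box $b$, we let $\arm(b)$ and $\leg(b)$
count the boxes to its east and to its north.  We put
$T_\mu=\prod_{(x,y)\in\mu}q^xt^y$.

Let $\Lambda$ be the algebra of symmetric functions over $\QQ$, with
bases and involution $\omega$ as in \cite{Macdonald95}.  We set $h_d=0$
for $d<0$, and $h_a=h_{a_1}\cdots h_{a_r}$ for $a\in\ZZ^r$.  For a
positive integer $r$, the substitution $p_k\mapsto r\,p_k$ is written
$f\mapsto f[rX]$, so that $h_d[rX]$ is the sum of $h_a$ over all
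$a\in\ZZ^r$ with sum $d$.  We write $f[r]$ for the value of $f$ at $r$
variables equal to $1$, and call it the value at $X=r$.

A symmetric function is \emph{Schur positive} if its Schur coefficients
lie in $\NN[q,t]$.  The coefficient of $s_{1^l}$ in $\Htild_\mu$ is
$T_\mu$ \cite[VI.8, Example 2]{Macdonald95}, that is,
\begin{equation}\label{e:sign}
(\omega\Htild_\mu)[1]=T_\mu .
\end{equation}

\subsection{The raising operator formula}

The $m,n$-Macdonald polynomial is defined in \cite[\S5]{BHMPS} as
$\Htild^{m,n}_\mu=\Htild_\mu[-MX^{m,n}]\cdot 1$.  Here $M=(1-q)(1-t)$,
and $f\mapsto f[-MX^{m,n}]$ is a $\QQ(q,t)$-algebra homomorphism from
symmetric functions to the elliptic Hall algebra, which in turn acts on
symmetric functions.  By \cite[\S5.2]{BHMPS},
\begin{equation}\label{e:n=1}
\Htild^{m,1}_\mu=T_\mu^m\,\Htild_\mu .
\end{equation}

For a formal sum of Laurent monomials of a fixed total degree, put
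$\hX(\sum c_a\zz^a)=\sum c_ah_a$.  Only finitely many terms contribute.
The operator $\hX$ is unchanged by permuting the variables, and it is
multiplicative on products of such sums in disjoint sets of variables.

List the boxes of $\mu$ as $b_1,\ldots,b_l$, taking the rows from top to
bottom and each row from west to east.  A pair $i<j$ is \emph{attacking}
if $b_j$ is in the same row as $b_i$, or is in the next row down and
strictly west of $b_i$.  It is a \emph{domino} if $b_j$ is immediately
south of $b_i$.  Otherwise it is \emph{distant}.  In \cite{BHMPS} these
three sets of pairs are $R_+\setminus R_\mu$,
$R_\mu\setminus\widehat R_\mu$ and $\widehat R_\mu$.  In the three cases
we put, respectively,
\[
\tau_{ij}=t,\qquad \tau_{ij}=q^{\arm(b_i)+1}\,t^{-\leg(b_i)},\qquad
\tau_{ij}=qt .
\]
The following is \cite[Theorem 5.2.1]{BHMPS}, in the form used in the
proof of \cite[Proposition 5.2.6]{BHMPS}.  Denominators are always
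expanded as geometric series in the $z_i/z_j$ with $i<j$.

\begin{thm}[\cite{BHMPS}]\label{t:raising}
We have $T_\mu^{-1}\,\omega\Htild^{1,n}_\mu=\hX\bigl((z_1\cdots
z_l)^n\,\Phi_\mu\bigr)$, where
\[
\Phi_\mu=\prod_{1\leq i<j\leq l}
\frac{(1-z_i/z_j)(1-\tau_{ij}\,z_i/z_j)}{(1-q\,z_i/z_j)(1-t\,z_i/z_j)} .
\]
\end{thm}

For $\lambda$ with at most $l$ parts, the coefficient of $s_\lambda$ in
this function is the coefficient of the $\GL_l$ character
$\chi_{\lambda-(n^l)}$ in the Macdonald series $\mathbf H_\mu$.

\subsection{Mean and variance}

We substitute $q=e^u$ and $t=e^v$, and write $O(d)$ for terms of total
degree at least $d$ in $u,v$.  Let $f$ be a power series in $u,v$ over a
commutative $\QQ$-algebra, with invertible constant term $f_0$.  Its
\emph{mean} $\sE(f)$ and \emph{variance} $\sV(f)$ are the linear and
quadratic forms in $u,v$ defined by
$\log(f/f_0)=\sE(f)+\frac12\sV(f)+O(3)$.  Equivalently,
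\begin{equation}\label{e:EV}
f=f_0\bigl(1+\sE(f)+\tfrac12(\sE(f)^2+\sV(f))\bigr)+O(3).
\end{equation}
Both are additive on products and commute with homomorphisms of the
coefficient algebra.  The variance of $\pm q^it^j$ is zero.

\begin{lemma}\label{l:test}
If $f\in\NN[q^{\pm1},t^{\pm1}]$ is nonzero, then $\sV(f)\geq0$ for all
real $u,v$.  Hence, if $\sV((\omega F)[r])$ takes a negative value for
some $r$, then $F$ is not Schur positive.
\end{lemma}

\begin{proof}
Write $f=\sum c_{ij}q^it^j$ and give $(i,j)$ the probability
$c_{ij}/f_0$.  By \eqref{e:EV}, $\sV(f)$ is the variance of the random
variable $iu+jv$.  The second statement follows because
$s_\lambda[r]\in\NN$ for all $\lambda$.
\end{proof}

\section{Variance formula for $1,n$-Macdonald polynomials}

\subsection{The formula}

The partition $\mu$ enters only through the three forms
\[
\sL_\mu=\sum_{(x,y)\in\mu}(xu+yv),\qquad
\sQ_\mu=\sum_{(x,y)\in\mu}(xu+yv)^2,\qquad
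\sD_\mu=(u+v)\,\sL_\mu-\binom l2uv .
\]
We define their coefficients for all $m$, for use in
\S\ref{s:mn}.

\begin{defn}\label{d:coefficients}
Given $m$ and $n$, let $g_k=\frac1m\,h_{kn}[kmX]$.  In
$\Lambda[g_1^{-1}]$, put
\[
\eta=\frac{g_2}{g_1^2},\qquad \xi=\frac{g_3}{g_1^3},\qquad
\zeta=\frac1{g_1^2}\sum_{j=1}^n j\,h_{n+j}[mX]\,h_{n-j}[mX],
\]
\[
\beta=\tfrac23\,\xi-\tfrac34\,\eta^2+\tfrac1{12},\qquad
\gamma=2\zeta-\tfrac23\,\xi+\tfrac12\,\eta^2+\tfrac16 .
\]
\end{defn}

\begin{thm}\label{t:variance}
Let $m=1$ and $n\geq1$.  For every partition $\mu$ of $l$, the series
$F=T_\mu^{-1}\,\omega\Htild^{1,n}_\mu$ has constant term $h_n^l$, and
\[
\sE(F)=\tfrac12(\eta-1)\,\sL_\mu,\qquad
\sV(F)=\beta\,\sQ_\mu+\gamma\,\sD_\mu .
\]
\end{thm}

We draw the consequences first, and prove the theorem in
\S\ref{s:proof}.

\subsection{Specializations}

For $m=n=1$ we have $g_1=p_1$, $g_2=2p_1^2+p_2$,
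$g_3=\frac92p_1^3+\frac92p_1p_2+p_3$ and $\zeta=h_2/p_1^2$.  Put
$\eta_0=p_2/p_1^2$ and $\xi_0=p_3/p_1^3$.  By \eqref{e:n=1},
Theorem~\ref{t:variance} then reads
\begin{equation}\label{e:ordinary}
\begin{aligned}
\sE(\omega\Htild_\mu)&=\tfrac12(1+\eta_0)\,\sL_\mu,\\
\sV(\omega\Htild_\mu)&=
\bigl(\tfrac23\xi_0-\tfrac34\eta_0^2+\tfrac1{12}\bigr)\sQ_\mu
+\bigl(-\tfrac23\xi_0+\tfrac12\eta_0^2+\tfrac16\bigr)\sD_\mu .
\end{aligned}
\end{equation}
Next we evaluate the coefficients at $X=r$.

\begin{lemma}\label{l:values}
Let $s=mr$.  At $X=r$ we have
\[
g_k=\frac{r}{s+n}\binom{k(s+n)}{kn},\qquad
\zeta=\frac{sn(s+n)}{2r^2}.
\]
In particular, $r^2\xi$, $r^2\eta^2$ and $r^2\zeta$ depend only on the
unordered pair $\{s,n\}$.
\end{lemma}

\begin{proof}
The first formula follows from $h_{kn}[ks]=\binom{kn+ks-1}{kn}$.  For
the second, let $a_i=h_i[s]$ and $W_j=(n+j)(n-j+s)\,a_{n+j}a_{n-j}$.
Since $(i+1)a_{i+1}=(i+s)a_i$, we have
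$W_{j+1}=(n+j+s)(n-j)\,a_{n+j}a_{n-j}$, and so
$W_j-W_{j+1}=2sj\,a_{n+j}a_{n-j}$.  Summing over $0\leq j\leq n$ gives
$2s\sum_j j\,a_{n+j}a_{n-j}=n(n+s)a_n^2$.  Finally, $a_n=mg_1$.
\end{proof}

For $m=1$ and $r=2$, with $N=n+1$, the lemma gives
\[
g_1=N,\quad g_2=\frac{N(4N^2-1)}3,\quad
g_3=\frac{N(9N^2-1)(9N^2-4)}{40},\quad \zeta=\frac{N^2-1}4,
\]
and therefore
\begin{equation}\label{e:two}
\beta[2]=\frac{(N^2-1)(3N^2+3)}{180N^2},\qquad
\gamma[2]=\frac{(N^2-1)(7N^2+2)}{180N^2}.
\end{equation}

\begin{example}
For $n=2$ we get $\beta[2]=12/81$ and $\gamma[2]=26/81$.  The partition
$\mu=(2,1)$ has $\sQ_\mu=u^2+v^2$ and $\sD_\mu=u^2-uv+v^2$, so
$\sV(F[2])=(38u^2-26uv+38v^2)/81$.  This can be checked against the
Schur expansion in \cite[Example 5.2.4]{BHMPS}, which gives
\[
F[2]=7q^2t^2+5q^2t+5qt^2+3q^2+4qt+3t^2 .
\]
Here the two exponents have variance $38/81$ each, and covariance
$-13/81$.
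\end{example}

\subsection{Counterexamples to the positivity conjecture}

\begin{cor}\label{c:staircase}
Let $n\geq 2$ and
\[
k>\frac{58}3+\frac{80}{(n-1)(n+3)} .
\]
Then for some $\lambda$ with at most two rows, the coefficient of
$s_\lambda$ in $\omega\Htild^{1,n}_{\delta_k}(X;q,q)$ does not belong to
$\NN[q]$.  This applies to all $k\geq 36$, and to all $k\geq 20$ when
$n\geq 11$.
\end{cor}

\begin{proof}
For $0\leq d<k$, the staircase has $d+1$ boxes with $x+y=d$.  Also
$\binom l2=(k^3-k)(k+2)/8$.  At $u=v=1$ we therefore have
\begin{equation}\label{e:staircase}
\sL_{\delta_k}=\frac{k^3-k}3,\qquad
\sQ_{\delta_k}=\frac{(k^3-k)(6k-4)}{24},\qquad
\sD_{\delta_k}=\frac{(k^3-k)(10-3k)}{24}.
\end{equation}
By Theorem~\ref{t:variance} and \eqref{e:two}, the value of
$\sV((\omega\Htild^{1,n}_{\delta_k})[2])$ at $u=v=1$ is
\eqref{e:preview}.  This is negative exactly when $k$ satisfies the
stated inequality.  Setting $v=u$ amounts to setting $t=q$, and
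$s_\lambda[2]=0$ when $\lambda$ has more than two rows, so the result
follows from Lemma~\ref{l:test}.
\end{proof}

For $n=2$ and $k=36$ the variance is $-2590/27$.  When $k$ is large we
can name a partition $\lambda$ at which positivity fails.

\begin{prop}\label{p:lambda}
Fix $n\geq2$.  For all sufficiently large $k$, the conclusion of
Corollary~\ref{c:staircase} holds for $\lambda=(\lceil
nl/2\rceil,\lfloor nl/2\rfloor)$, where $l=|\delta_k|$.
\end{prop}

\begin{proof}
Evaluate symmetric functions at $X=(e^{i\phi},e^{-i\phi})$.  By the
orthogonality of $\mathrm{SU}_2$ characters, the coefficient of
$s_\lambda$ in a symmetric function $f$ of degree $nl$ is
$\int_0^{\pi/2}f\,d\nu$, where
$d\nu=\frac4\pi\sin((\lambda_1-\lambda_2+1)\phi)\sin\phi\,d\phi$.  Write
$\langle f\rangle=\int f\,h_n^l\,d\nu\big/\int h_n^l\,d\nu$, and let
$\psi=\frac12(\eta-\eta[2])$.

Take $F$ as in Theorem~\ref{t:variance}, with $\mu=\delta_k$, and
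multiply it by $\exp(-\frac12(\eta[2]-1)\sL_\mu)$.  This changes its
mean to $\psi\,\sL_\mu$ and does not change the variance of any of its
coefficients.  By \eqref{e:EV}, the coefficient of $s_\lambda$ has
variance
\[
\bigl(\langle\psi^2\rangle-\langle\psi\rangle^2\bigr)\,\sL_\mu^2
+\langle\beta\rangle\,\sQ_\mu+\langle\gamma\rangle\,\sD_\mu .
\]
The functions $\psi$, $\psi^2$, $\beta$, $\gamma$ are even in $\phi$ and
become trigonometric polynomials after multiplication by $h_n^4$.
Moreover $\psi$ vanishes at $\phi=0$.  On $[0,\pi/2]$, the absolute
value of $h_n=\sin N\phi/\sin\phi$ has a unique maximum, at $0$, and it
is nondegenerate.  Laplace's method shows that
$\langle\beta\rangle\to\beta[2]$ and $\langle\gamma\rangle\to\gamma[2]$
as $l\to\infty$, while $l\langle\psi\rangle$ and
$l^2\langle\psi^2\rangle$ stay bounded.  By \eqref{e:staircase}, the
variance at $u=v=1$, divided by $l^2$, tends to
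$\beta[2]-\frac12\gamma[2]$.  This is negative by \eqref{e:two}.
\end{proof}

\section{Proof of Theorem \ref{t:variance}}\label{s:proof}

Every factor of $\Phi_\mu$ equals $1$ at $q=t=1$, so a term of second
order involves at most two factors.  We sum these terms using one lemma
about the diagram of $\mu$ and one about series in three variables.

\subsection{Weights on pairs of boxes}

Define linear forms $c_{ij}$ by $\tau_{ij}=e^{u+v-c_{ij}}$.  Thus
$c_{ij}=u$ for an attacking pair, $c_{ij}=(\leg(b_i)+1)v-\arm(b_i)u$ for
a domino, and $c_{ij}=0$ for a distant pair.  Put
\[
c_i^+=\sum_{j>i}c_{ij},\qquad c_j^-=\sum_{i<j}c_{ij}.
\]

\begin{lemma}\label{l:sums}
Each of the lists $(c_i^+)$ and $(c_i^-)$ is a rearrangement of the list
of forms $xu+yv$ for $(x,y)\in\mu$.  Consequently
$\sum_{i<j}c_{ij}=\sL_\mu$ and
$\sum_i(c_i^+)^2=\sum_i(c_i^-)^2=\sQ_\mu$.
\end{lemma}

\begin{proof}
Let $b_i=(x,y)$.  If $y=0$, then $c_i^+=\arm(b_i)u$, and these are the
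forms of the bottom row in reverse order.  If $y>0$, then $i$ is the
first member of $\arm(b_i)+x$ attacking pairs and of one domino, so
$c_i^+=xu+(\leg(b_i)+1)v$.  As $b_i$ runs over the boxes of column $x$
above the bottom row, we get the forms of these same boxes in reverse
order.

Now let $b_j=(x,y)$.  The $x$ boxes to its west contribute $xu$ to
$c_j^-$.  If $\leg(b_j)=0$, nothing else contributes.  Otherwise let
$b'$ be the box immediately north of $b_j$.  The boxes east of $b'$
contribute $\arm(b')u$, and $b'$ contributes $\leg(b_j)v-\arm(b')u$.  In
both cases $c_j^-=xu+\leg(b_j)v$, which lists the forms of each column
in reverse order.
\end{proof}

\subsection{Covariances}

Define a linear functional $\EE$ on formal sums of Laurent monomials of
degree $0$, in any finite number of variables, by
\[
\EE[\zz^a]=\prod_i \frac{h_{n+a_i}}{h_n}.
\]
Theorem~\ref{t:raising} says that $F=h_n^l\,\EE[\Phi_\mu]$.  Put
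$\Cov(f,g)=\EE[fg]-\EE[f]\,\EE[g]$, which vanishes when $f$ and $g$
involve disjoint sets of variables.  For $i<j$ let
$Y_{ij}=\sum_{k\geq1}(z_i/z_j)^k$, and set
\[
\kappa=\EE[Y_{12}],\quad A^+=\Cov(Y_{12},Y_{13}),\quad
A^-=\Cov(Y_{13},Y_{23}),\quad B=\Cov(Y_{12},Y_{23}).
\]

\begin{lemma}\label{l:cov}
With $m=1$ in Definition~\ref{d:coefficients}, we have
\[
\zeta=\EE[Y_{12}+Y_{12}^2],\qquad \eta=1+2\kappa,\qquad
\xi=1+3(B+\kappa+\kappa^2),
\]
and $A^++A^-=B-\kappa-\kappa^2$.
\end{lemma}

\begin{proof}
The first identity holds because $Y_{12}+Y_{12}^2=\sum_k k(z_1/z_2)^k$.
Next, $\eta$ and $\xi$ are the values of $\EE$ on the sum of all
monomials of degree $0$ in two and in three variables.  Since $\EE$ is
symmetric in the variables, $\eta=1+2\kappa$.  In three variables, each
such monomial is uniquely of the form
$(z_1/z_2)^a(z_2/z_3)^b(z_3/z_1)^c$ with $\min(a,b,c)=0$.  Sorting by
the number of nonzero exponents gives
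$\xi=1+3\kappa+3\,\EE[Y_{12}Y_{23}]$, which is the third identity.  For
the last, apply $\EE$ to
\[
Y_{12}Y_{23}=Y_{13}\,(1+Y_{12}+Y_{23}).\qedhere
\]
\end{proof}

\subsection{The second order expansion}

Write $w=z_i/z_j$, $c=c_{ij}$ and $Y=Y_{ij}$.  The logarithm of the
$(i,j)$ factor of $\Phi_\mu$ is
\[
\sum_{k\geq1}\frac{w^k}k\bigl(e^{ku}+e^{kv}-1-e^{k(u+v-c)}\bigr)
=c\,Y+\bigl((u+v)c-uv-\tfrac12c^2\bigr)(Y+Y^2)+O(3).
\]
Sum over $i<j$, exponentiate, and apply $\EE$.  The last step commutes
with expansion in $u,v$, since $\EE$ is nonzero on only finitely many
monomials of degree $0$ in $z_1,\ldots,z_l$.  With $U=\sum_{i<j}
c_{ij}Y_{ij}$, Lemmas~\ref{l:sums} and~\ref{l:cov} give
\[
\EE[\Phi_\mu]=1+\EE[U]+\tfrac12\,\EE[U^2]+\zeta\,\sD_\mu
-\tfrac12\,\zeta\sum_{i<j}c_{ij}^2+O(3).
\]
Hence $F$ has constant term $h_n^l$ and mean
$\EE[U]=\kappa\,\sL_\mu=\frac12(\eta-1)\sL_\mu$, and
\begin{equation}\label{e:V1}
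\sV(F)=\Cov(U,U)+2\zeta\,\sD_\mu-\zeta\sum_{i<j}c_{ij}^2 .
\end{equation}

Expand $\Cov(U,U)$ bilinearly.  Two disjoint pairs of indices contribute
nothing.  A pair has covariance $\zeta-\kappa-\kappa^2$ with itself.
Two distinct pairs have covariance $A^+$ if they share their first
index, $A^-$ if they share their second index, and $B$ if the second
index of one is the first index of the other.  Therefore
\begin{multline*}
\Cov(U,U)=A^+\sum_i(c_i^+)^2+A^-\sum_i(c_i^-)^2+2B\sum_ic_i^+c_i^-\\
+(\zeta-\kappa-\kappa^2-A^+-A^-)\sum_{i<j}c_{ij}^2 .
\end{multline*}
Substituting into \eqref{e:V1} and using the two lemmas again, we obtain
\begin{equation}\label{e:V2}
\sV(F)=(B-\kappa-\kappa^2)\,\sQ_\mu+B\,\sZ_\mu+2\zeta\,\sD_\mu,
\end{equation}
where $\sZ_\mu=2\sum_ic_i^+c_i^--\sum_{i<j}c_{ij}^2$.

The form $\sZ_\mu$ depends only on $\mu$, so it can be read off from one
special case.  Take $n=1$ and $X=1$.  Then $\eta=3$, $\xi=10$ and
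$\zeta=1$, so $\kappa=B=1$.  By \eqref{e:sign} and \eqref{e:n=1}, $F[1]$
is the monomial $T_\mu$, whose variance is zero.  Thus \eqref{e:V2}
gives $\sZ_\mu=\sQ_\mu-2\sD_\mu$.

For general $n$ and $X$, formula \eqref{e:V2} now becomes
\[
\sV(F)=(2B-\kappa-\kappa^2)\,\sQ_\mu+2(\zeta-B)\,\sD_\mu .
\]
By Lemma~\ref{l:cov}, $\kappa+\kappa^2=\frac14(\eta^2-1)$ and
$B=\frac13\xi-\frac14\eta^2-\frac1{12}$.  The two coefficients are
therefore $\beta$ and $\gamma$.\qed

\section{The $m,n$-Macdonald polynomials}\label{s:mn}

Fix coprime positive integers $m,n$, and consider the $\QQ(q,t)$-linear
operator
\[
\Theta(f)=\omega\bigl((\omega f)[-MX^{m,n}]\cdot 1\bigr).
\]
It sends $\omega\Htild_\mu$ to $\omega\Htild^{m,n}_\mu$.  We will expand
$\Theta$ around $q=t=1$ and apply it to the expansion
\eqref{e:ordinary}.

\subsection{The operator $\Theta$ near $q=t=1$}

Let $d_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil$, and put
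\[
\varphi_k=\frac{z_1^{d_1}\cdots z_{km}^{d_{km}}}
{\prod_{i=1}^{km-1}(1-qt\,z_i/z_{i+1})},\qquad
\Gamma(w)=\frac{(1-w)(1-qt\,w)}{(1-qw)(1-tw)}.
\]
We need one known formula from the theory of the elliptic Hall algebra.

\begin{prop}[\cite{SchiVass13,Negut14,BHMPS-paths}]\label{p:shuffle}
Divide the variables $z_1,z_2,\ldots$ into consecutive blocks
$Z_1,\ldots,Z_p$ of sizes $k_1m,\ldots,k_pm$.  Then
\begin{equation}\label{e:shuffle}
\Theta(h_{k_1}\cdots h_{k_p})=
\hX\Bigl(\varphi_{k_1}(Z_1)\cdots\varphi_{k_p}(Z_p)
\prod_{i<j}\Gamma(z_i/z_j)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
This combines three facts, given in the present notation in
\cite[\S\S3.5--3.7]{BHMPS-paths}; see also \cite[\S3]{BHMPS-llt}.  The
right half of the elliptic Hall algebra is a shuffle algebra, whose
elements are represented by functions that multiply by concatenation of
variables \cite{SchiVass13}.  The element $e_k[-MX^{m,n}]$ is
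represented by $\varphi_k$ \cite{Negut14}.  If an element $E$ is
represented by $\varphi$, then $\omega(E\cdot1)$ is the polynomial part
of the Weyl symmetrization of
\[
\varphi\,\prod_{i<j}\frac{1-qt\,z_i/z_j}{(1-q\,z_i/z_j)(1-t\,z_i/z_j)}.
\]
By \cite[\S2.2]{BHMPS}, this equals
$\hX(\varphi\prod_{i<j}\Gamma(z_i/z_j))$.
\end{proof}

In particular $\Theta$ maps $\Lambda$ into $\Lambda[q,t]$, so it may be
applied term by term to a power series in $u,v$.  Let
$\Theta_0\colon\Lambda\to\Lambda$ be its specialization at $q=t=1$.

\begin{lemma}\label{l:Theta}
The operator $\Theta$ has the following properties.
\begin{enumerate}
\item[(a)] $\Theta(fg)=\Theta(f)\Theta(g)+O(2)$ for $f,g\in\Lambda$.
Hence $\Theta_0$ is a ring homomorphism.
\item[(b)] $\Theta_0(p_k)=g_k$.
\item[(c)] $\Theta(p_1^l)=\Theta(p_1)^l\bigl(1-\binom
l2\zeta\,uv\bigr)+O(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking logarithms shows that
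\begin{equation}\label{e:Gamma}
\Gamma(w)=1-uv\sum_{j\geq1}j\,w^j+O(3).
\end{equation}
If we delete from \eqref{e:shuffle} the factors $\Gamma$ that join
different blocks, the right side becomes
$\Theta(h_{k_1})\cdots\Theta(h_{k_p})$.  This proves (a).

For (b) we follow Bizley \cite{Bizley54}.  Given $a\in\ZZ^{km}$ with sum
$kn$, call $a_1+\cdots+a_i-in/m$ its \emph{height} at $i$.  Say that $a$
is a \emph{Dyck sequence} if all its heights are nonnegative, and that
it is \emph{primitive} if $k>0$ and its heights are positive for
$0<i<km$.  At $q=t=1$, the series $\varphi_k$ becomes the sum
$\varphi^0_k$ of $\zz^a$ over Dyck sequences.  Thus
$G(w)=\sum_k\Theta_0(h_k)w^k$ is the generating function of Dyck
sequences with weight $h_aw^k$.  We have $G=1/(1-P)$, where $P$ is the
generating function of the primitive ones.

Now write an arbitrary $a\in\ZZ^{km}$ with sum $kn$ around a circle, and
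cut it wherever its height is minimal.  The pieces are primitive Dyck
sequences, their lengths being multiples of $m$ because $m$ and $n$ are
coprime.  Record the piece containing $a_1$, with this entry marked, and
then the list of the other pieces in order.  This is a weight preserving
bijection, so
\[
\sum_{k\geq1}h_{kn}[kmX]\,w^k=\frac{m\,wP'(w)}{1-P(w)}
=\frac{m\,wG'(w)}{G(w)}=m\sum_{k\geq1}\Theta_0(p_k)\,w^k ,
\]
where the last step uses (a).  This proves (b).

For (c), let $\pi_j=z_1^j+\cdots+z_m^j$ for $j\in\ZZ$.  Each of the
$\binom l2$ pairs of blocks in \eqref{e:shuffle} gives the same second
order correction, so by \eqref{e:Gamma},
\[
\Theta(p_1^l)=\Theta(p_1)^l-\binom l2uv\,g_1^{l-2}
\sum_{j\geq1}j\,\hX(\varphi_1^0\,\pi_j)\,\hX(\varphi_1^0\,\pi_{-j})+O(3).
\]
If $a\in\ZZ^m$ has sum $n$, its heights at $0,\ldots,m-1$ are distinct,
so exactly one of its $m$ rotations is a Dyck sequence.  The $m$
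rotations of $\varphi^0_1$ therefore add up to the sum of all monomials
of degree $n$.  Multiplying by $\pi_j$ gives $m$ times the sum of all
monomials of degree $n+j$.  Since $\hX$ and $\pi_j$ are invariant under
rotation, $\hX(\varphi^0_1\,\pi_j)=h_{n+j}[mX]$, and (c) follows.
\end{proof}

\subsection{A variance formula for the $m,n$-Macdonald polynomials}

\begin{thm}\label{t:variance-mn}
There are a linear form $\varepsilon_1$ and a quadratic form
$\varepsilon_2$ in $u,v$, with coefficients in $\Lambda[g_1^{-1}]$ and
depending only on $m$ and $n$, such that for every partition $\mu$ of
$l$, the series $\omega\Htild^{m,n}_\mu$ has constant term $g_1^l$ and
\[
\sV(\omega\Htild^{m,n}_\mu)=\beta\,\sQ_\mu+\gamma\,\sD_\mu
+\varepsilon_1\,\sL_\mu+l\,\varepsilon_2 .
\]
\end{thm}

\begin{proof}
By \eqref{e:EV} and \eqref{e:ordinary},
\[
\omega\Htild_\mu=p_1^l+\tfrac12(p_1^l+p_2p_1^{l-2})\,\sL_\mu
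+\tfrac12\,p_1^l\bigl(\tfrac14(1+\eta_0)^2\sL_\mu^2
+\sV(\omega\Htild_\mu)\bigr)+O(3).
\]
Apply $\Theta$, using Lemma~\ref{l:Theta}(c) on the constant term and
Lemma~\ref{l:Theta}(a) on the linear term.  On the quadratic term we may
replace $\Theta$ by $\Theta_0$.  By Lemma~\ref{l:Theta}(b), $\Theta_0$
extends to a homomorphism $\Lambda[p_1^{-1}]\to\Lambda[g_1^{-1}]$ which
sends $\eta_0$ to $\eta$ and $\xi_0$ to $\xi$.  It therefore sends
$\sV(\omega\Htild_\mu)$ to $\beta\,\sQ_\mu+(\gamma-2\zeta)\sD_\mu$.
Write $\Theta(p_2)/\Theta(p_1)^2=\eta+\eta_1+O(2)$, with $\eta_1$ linear
in $u,v$.  We obtain
\begin{multline*}
\frac{\omega\Htild^{m,n}_\mu}{\Theta(p_1)^l}
=1-\binom l2\zeta\,uv+\tfrac12(1+\eta+\eta_1)\,\sL_\mu\\
+\tfrac12\bigl(\tfrac14(1+\eta)^2\sL_\mu^2+\beta\,\sQ_\mu
+(\gamma-2\zeta)\,\sD_\mu\bigr)+O(3).
\end{multline*}
Since $\sD_\mu+\binom l2uv=(u+v)\sL_\mu$, the theorem holds with
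$\varepsilon_1=\eta_1-2\zeta(u+v)$ and
$\varepsilon_2=\sV(\Theta(p_1))$.
\end{proof}

\subsection{Inequalities between the coefficients}

\begin{prop}\label{p:inequalities}
Let $n\geq 2$.
\begin{enumerate}
\item[(a)] Take $r=2$ if $m=1$, and $r=1$ if $m\geq2$.  Then
$\gamma[r]\geq\frac{13}6\beta[r]>0$.
\item[(b)] Suppose that $m,n\geq3$ and $r=1$, or that $m=1$, $n\geq17$
and $r=3$.  Then $\gamma[r]>\frac73\beta[r]>0$.
\end{enumerate}
\end{prop}

\begin{proof}
All quantities are evaluated at $X=r$.  We start with (b).  Put $s=mr$
and $S=sn(s+n)$, and note that $s,n\geq3$ and $s\neq n$.  By Binet's
formula \cite[\S\S12.32--12.33]{WhitWats},
\[
x!=\sqrt{2\pi x}\,(x/e)^x\exp\Bigl(\frac1{12x}-\epsilon(x)\Bigr),
\]
where $\epsilon$ is decreasing and $0<\epsilon(x)<1/(360x^3)$.  Hence
Lemma~\ref{l:values} gives
\[
g_k=\frac{r\,\rho^k}{\sqrt{2\pi kS}}\,
\exp\Bigl(-\frac{\vartheta}k+\epsilon_k\Bigr),\qquad
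\vartheta=\frac1{12}\Bigl(\frac1s+\frac1n-\frac1{s+n}\Bigr)<\frac1{18},
\]
where $\rho$ does not depend on $k$, and
$\epsilon_k=\epsilon(ks)+\epsilon(kn)-\epsilon(ks+kn)$ satisfies
\[
0<\epsilon_k<\frac{3^{-3}+4^{-3}}{360\,k^3}<\frac{0.00015}{k^3}.
\]
Put $y=\exp(3\vartheta-4\epsilon_1+2\epsilon_2)$ and
$\Delta=\frac59\epsilon_1-\frac{16}9\epsilon_2+\epsilon_3$, so that
$9\Delta<0.0008$.  Then
\[
r^2\eta^2=\pi S\,y,\qquad
r^2\xi=\frac{2\pi S}{\sqrt3}\,e^\Delta y^{8/9},\qquad
r^2\zeta=\frac S2 .
\]
We have
$e^\Delta y^{-1/9}=\exp(-\vartheta/3+\epsilon_1-2\epsilon_2+\epsilon_3)
>e^{-0.02}$ and $\frac4{3\sqrt3}e^{-0.02}>\frac34$.  Thus
$\frac23\xi>\frac34\eta^2$, and $\beta>0$.  Next,
\[
3\gamma-7\beta+\frac1{12}=6\zeta-\frac{20}3\,\xi+\frac{27}4\,\eta^2
=\frac S{r^2}\Bigl(3-\pi\Bigl(\frac{40}{3\sqrt3}\,e^\Delta y^{8/9}
-\frac{27}4\,y\Bigr)\Bigr).
\]
For $a,b>0$, the maximum of $ay^{8/9}-by$ over $y>0$ is
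$\frac b8(\frac{8a}{9b})^9$.  So the quantity subtracted from $3$ is at
most
\[
\frac{27\pi}{32}\Bigl(\frac{1280}{729\sqrt3}\Bigr)^9e^{9\Delta}
<2.99682\,e^{0.0008}<3-\frac1{1300}.
\]
It follows that $3\gamma>7\beta$ whenever $S/r^2\geq109$.  This covers
every case of (b) except $\{m,n\}=\{3,4\}$.  There
$(g_1,g_2,g_3)=(5,429,41990)$ and $\zeta=42$, which gives
$3\gamma-7\beta=58/625$.

For $m=1$, part (a) follows from \eqref{e:two}, because
$(7N^2+2)/(3N^2+3)\geq13/6$ for $N\geq3$.  For $m,n\geq3$ it follows
from (b).  In the remaining case $m\geq 2$ and $\min(m,n)=2$.  Let
$\beta'$ and $\gamma'$ be the numbers \eqref{e:two} for
$N=\max(m,n)+1$.  The last statement of Lemma~\ref{l:values} gives
$\beta=4\beta'-\frac14$ and $\gamma=4\gamma'-\frac12$.  Since
$\beta'\geq\frac4{27}$, we have $\beta>0$, and
$\gamma-\frac{13}6\beta=4(\gamma'-\frac{13}6\beta')+\frac1{24}>0$.
\end{proof}

\section{Large diagrams}

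\subsection{Proof of Theorem \ref{t:main}}

For $n=1$, positivity follows from \eqref{e:n=1} and \cite{Haiman01}.
Part (i) is contained in Corollary~\ref{c:staircase}.

For (ii) and (iii), fix $m$, $n$ and $r$.  Consider a sequence of
partitions $\mu$ and positive real numbers $u,v$ such that
\begin{equation}\label{e:scaling}
uv=1/l,\qquad u,v\to0,\qquad \sQ_\mu(u,v)/l\to c .
\end{equation}
By the Cauchy--Schwarz inequality, $\sL_\mu(u,v)/l$ is bounded.  Thus
$\sD_\mu(u,v)/l\to-\frac12$, and Theorem~\ref{t:variance-mn} gives
\[
\frac1l\,\sV\bigl((\omega\Htild^{m,n}_\mu)[r]\bigr)(u,v)
\longrightarrow c\,\beta[r]-\tfrac12\,\gamma[r].
\]
With $r$ as in Proposition~\ref{p:inequalities}(a), this limit is
negative whenever $c<13/12$.  In the cases of
Proposition~\ref{p:inequalities}(b), it is negative whenever
$c\leq7/6$.  By Lemma~\ref{l:test}, it remains to compute $c$ for the
three families.

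For the rectangle with $a$ columns and $b$ rows, take $u=1/a$ and
$v=1/b$.  As $\min(a,b)\to\infty$, \eqref{e:scaling} holds with
$c=\int_0^1\!\int_0^1(x+y)^2\,dx\,dy=7/6$.  This proves (iii).

For staircases, take $u=v=l^{-1/2}$.  Then $c=1$ by
\eqref{e:staircase}.

For Plancherel random partitions, take $u=v=l^{-1/2}$ again.  With
probability tending to $1$, the diagram scaled by $l^{-1/2}$ lies in a
fixed square, and it converges in probability to the region of
Logan--Shepp and Vershik--Kerov \cite{LogaShep77,VersKero77}; see
\cite[Chapter 1]{Romik15} for both statements.  This region is bounded by
the axes and the curve
\[
x-y=2\sin\phi,\qquad x+y=\tfrac4\pi(\phi\sin\phi+\cos\phi),\qquad
|\phi|\leq\pi/2 .
\]
So $\sQ_\mu(u,v)/l$ converges in probability to the integral of
$(x+y)^2$ over the region, namely
\begin{align*}
c&=\frac{128}{3\pi^3}\int_0^{\pi/2}(\phi\sin\phi+\cos\phi)^3
\cos\phi\,d\phi-\frac43\\
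&=\frac{128}{3\pi^3}\Bigl(\frac{9\pi^3}{256}+\frac{105\pi}{512}\Bigr)
-\frac43=\frac16+\frac{35}{4\pi^2}=1.053\ldots<\frac{13}{12}.
\end{align*}
This proves (ii).\qed

\subsection{Further remarks}

\begin{remark}\label{r:knots}
For $m\geq2$ we used $r=1$, so the negative terms occur in the
coefficient of $s_{1^{nl}}$ in $\Htild^{m,n}_\mu$.  Gorsky and
Negu\c{t} \cite[\S3]{GorsNegu15} express Cherednik's superpolynomials
through the action of the elliptic Hall algebra.  In the present
notation, the reduced superpolynomial of the $(m,n)$ torus knot colored
by $\mu$ is the ratio of plethystic evaluations
$\Htild^{m,n}_\mu[1-w]/\Htild_\mu[1-w]$ at $w=-a$, up to a signed
monomial and inversion of variables.  Its leading coefficient in $a$ is
a signed monomial times $(\omega\Htild^{m,n}_\mu)[1]$.  For $m,n\geq3$
and $\mu$ a large rectangle, we have shown that this polynomial has
terms of both signs.  With this identification, which is not used
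elsewhere in the paper, the positivity for rectangles conjectured in
\cite[\S2.2]{Cherednik13} fails for every torus knot with $m,n\geq3$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} does not classify the individual partitions for
which $\Htild^{m,n}_\mu$ is Schur positive.  The bound in
Corollary~\ref{c:staircase} is only the point at which one variance
changes sign, and smaller counterexamples may well exist.  We also leave
open the case of rectangles when $\min(m,n)=2$, and when $m=1$ and
$2\leq n\leq16$.
\end{remark}

\end{document}
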